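# Short proofs of the tight bounds for canonical colour refinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berkholz, Bonsma and Grohe proved that a canonical coarsest stable colouring can be computed in time $O((n+m)\log n)$, and that every partition-refinement algorithm needs cost $\Omega((n+m)\log n)$. We give short, self-contained proofs of both results. For the lower bound we use a cycle with pendant leaves placed according to the Thue–Morse word. After $t$ operations every cell still has $\Omega(n/t)$ vertices, so the cost is at least a harmonic sum. The bound therefore already holds for graphs with maximum degree three and a single cycle. For the upper bound we process the colours once each in numerical order, and stability follows by downward induction.

## 1. Definitions and results

Graphs have $n\ge2$ vertices and $m$ edges. We write $N(v)$ for the neighbourhood of $v$, or its out-neighbourhood in a digraph. The sets of a vertex partition are its *cells*, and $u\approx v$ means that $u$ and $v$ lie in the same cell. A partition is *stable* if
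$$|N(u)\cap C|=|N(v)\cap C|\qquad\text{for all cells }C\text{ and all }u\approx v.$$

We use the model of Berkholz, Bonsma and Grohe [3]. A *refining operation* is a pair $(R,S)$, where $R$ and $S$ are unions of current cells. It separates two vertices $u\approx v$ exactly when they lie in $S$ and have different numbers of neighbours in some current cell $C\subseteq R$. It is *effective* if it splits a cell. Its cost is
$$\operatorname{cost}(R,S)=\sum_{v\in S}|N(v)\cap R|.$$
A *run* is a sequence of effective operations leading from the unit partition $\{V\}$ to a stable partition. Let $\operatorname{cost}(G)$ be the minimum total cost of a run on $G$.

**Theorem 1 (lower bound).** *Let $k\ge2$ and $d\ge1$ be integers, and put $L=2^k$. There is a simple, undirected, uncoloured graph $G_{k,d}$ with $n=\frac32Ld$ vertices and $m=\frac32Ld^2$ edges such that*
$$\operatorname{cost}(G_{k,d})\ \ge\ \frac{Ld^2}{32}\,\ln\Bigl(1+\frac{L}{64}\Bigr).$$
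*In particular, $G_{k,k}$ has $\Theta(2^kk)$ vertices, $\Theta(2^kk^2)$ edges and cost $\Omega(2^kk^3)=\Omega((n+m)\log n)$.*

A *colouring* is a surjection from $V$ onto a set $\{1,\dots,q\}$. Its colour classes form a partition. An algorithm that recolours coloured digraphs is *canonical* if every isomorphism between two inputs that preserves the input colours also preserves the output colours.

**Theorem 2 (upper bound).** *There is a canonical algorithm that, given a coloured digraph, computes in time $O((n+m)\log n)$ a colouring whose classes form the coarsest stable refinement of the input partition.*

Theorem 2 covers undirected graphs by replacing each edge with two opposite arcs. Theorem 2 and the case $d=k$ of Theorem 1 are the two main results of [3] (Theorems 9 and 15 in the arXiv version).

## 2. Previous work and what is new

**Lower bounds.** The proof in [3] uses recursively defined AND-gadgets, built from the Cai–Fürer–Immerman gadget, to force refinement to proceed level by level. It then analyses a family of intermediate partitions, using monotonicity of the cost and a reduction to elementary operations. This takes eleven auxiliary statements. I know of no simpler proof of that theorem in the literature. Anders, Schweitzer and Wetzels [2] build on the same gadgets to compare refinement strategies.

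Related bounds are known for automata and transition systems.

- Berstel and Carton [5] showed that some executions of Hopcroft's algorithm take time $\Omega(n\log n)$ on directed cycles labelled by de Bruijn words.
- Castiglione, Restivo and Sciortino [7] obtained this bound for Fibonacci words, where the execution is unique. Berstel, Boasson and Carton [4] extended it to further Sturmian words.
- Groote, Martens and de Vink [8] proved an $\Omega((n+m)\log n)$ bound for bisimulation by partition refinement on deterministic labelled transition systems with an initial partition. They charge for the states moved to new cells.

These results concern directed, labelled structures. I take from [4, 5, 7] the idea of writing a word on a cycle and relating cell sizes to occurrences of its subwords.

**What is new in the lower bound.** Our proof does not force an order of operations, and it does not identify the partitions that occur. It bounds the cost of the $t$-th operation in terms of $t$ alone. Gadgets, monotonicity, the reduction to elementary operations and the theory of Sturmian words are all unnecessary.

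The statement is also more general than that of [3]. The graph $G_{k,1}$ has maximum degree three and only one cycle. Moreover, Theorem 1 gives $\Omega((n+m)\log n)$ whenever $d\le L^{O(1)}$, which covers densities from $m=n$ to $m=n^{2-\varepsilon}$ for every fixed $\varepsilon>0$.

**Upper bounds.** Without canonicity, the $O((n+m)\log n)$ bound is due to Cardon and Crochemore [6], and a simpler algorithm was sketched by Paige and Tarjan [11]. Both use Hopcroft's halving idea [9]. McKay [10] gave a canonical $O(n^2\log n)$ algorithm, which [3] improved to $O((n+m)\log n)$.

Our proof of Theorem 2 streamlines known techniques. Besides Hopcroft's idea, it uses a numbering convention from Valmari's automaton minimiser [13]: only the smaller parts of a split class get new numbers. It also moves vertices between buckets one edge at a time, as in maximum cardinality search [12]. Together these remove the worklist of [3], its invariant and its case distinctions.

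The proofs below use none of the cited results.

## 3. Proof of the lower bound

### The word

Define the Thue–Morse blocks by
$$A_0=0,\qquad B_0=1,\qquad A_{j+1}=A_jB_j,\qquad B_{j+1}=B_jA_j.$$
Both $A_j$ and $B_j$ have length $2^j$, and they are bitwise complements. Read $w=A_k=w_0w_1\cdots w_{L-1}$ cyclically, with positions in $\mathbb Z_L$. Since $w=A_{k-1}B_{k-1}$,
$$w_{x+L/2}=1-w_x\qquad\text{for all }x. \tag{1}$$

We need two standard properties of this word (see [1] for background).

**Lemma 3.**

(a) *A word of length $\ell\ge1$ that occurs in $w$ occurs at $L/(16\ell)$ or more positions.*

(b) *If $w_{x+p}=w_x$ for all $x$, then $p\equiv0\pmod L$.*

*Proof.* (a) Choose $j$ with $\ell\le2^j<2\ell$. If $2^{j+3}>L$, then $L/(16\ell)<1$ and we are done.

Otherwise, put $A=A_j$ and $B=B_j$. As $w$ is a concatenation of copies of $A$ and $B$, the given word occurs inside $AA$, $AB$, $BA$ or $BB$. All four pairs occur in each of
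$$A_{j+3}=ABBABAAB\qquad\text{and}\qquad B_{j+3}=BAABABBA,$$
and $w$ is a concatenation of $L/2^{j+3}>L/(16\ell)$ of these longer blocks.

(b) Since $L$ is a power of two, every nonzero element of $\mathbb Z_L$ has $L/2$ as a multiple. A nonzero period would therefore contradict (1). ∎

### The graph

Let $H$ consist of a cycle $c_0c_1\cdots c_{L-1}$ together with a leaf $b_x$ attached to $c_x$ whenever $w_x=1$. By (1) there are $L/2$ leaves, so $H$ has $3L/2$ vertices and $3L/2$ edges.

**Lemma 4 (cells shrink slowly).** *After any $t\ge1$ refining operations on $H$, starting from the unit partition, every cell has at least $L/(32t)$ vertices.*

*Proof.* Call positions $x,y$ *$t$-similar* if $w_{x+i}=w_{y+i}$ for all $|i|<t$. We claim that if $x,y$ are $t$-similar, then after $t$ operations $c_x\approx c_y$, and also $b_x\approx b_y$ if both leaves exist.

This is trivial for $t=0$. Suppose it holds for $t$, and let $x,y$ be $(t+1)$-similar. Then $w_x=w_y$, so shifting indices by $y-x$ maps $N(c_x)$ bijectively onto $N(c_y)$. The pairs $(x-1,y-1)$, $(x,y)$ and $(x+1,y+1)$ are all $t$-similar. Hence after $t$ operations $c_x\approx c_y$, and each neighbour of $c_x$ shares a cell with its image. So the next operation cannot separate $c_x$ from $c_y$. The same argument applies to $b_x$ and $b_y$, whose only neighbours are $c_x$ and $c_y$. This proves the claim.

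For $t\ge1$, Lemma 3(a) with $\ell=2t-1$ shows that each $x$ is $t$-similar to at least $L/(32t)$ positions $y$. These all satisfy $w_y=w_x$, so $b_y$ exists whenever $b_x$ does. The claim now gives the bound for every cell. ∎

**Lemma 5 (stable cells are small).** *In a stable partition of $H$, the cell of a cycle vertex has at most two vertices.*

*Proof.* Vertices in the same cell have the same degree. Leaves have degree $1$, and $c_x$ has degree $2+w_x$. So the cell $[x]$ of $c_x$ contains only cycle vertices, and $[x]=[y]$ implies $w_x=w_y$. Stability also gives
$$[x]=[y]\ \Longrightarrow\ \{[x-1],[x+1]\}=\{[y-1],[y+1]\}\quad\text{as multisets.} \tag{2}$$

Suppose three distinct positions have the same cell. By (2), their successors lie in at most two cells. So there are $x\ne y$ with $[x]=[y]$ and $[x+1]=[y+1]$. Applying (2) to $x+1,y+1$ and cancelling $[x]=[y]$ gives $[x+2]=[y+2]$. Continuing in this way, $[x+i]=[y+i]$ for all $i\ge0$. Thus $y-x$ is a nonzero period of $w$, contradicting Lemma 3(b). ∎

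### Proof of Theorem 1

First, *an effective operation $(R,S)$ costs at least the size of some cell of the resulting partition.* Indeed, some $v\in S$ has a neighbour in $R$. Every vertex in the new cell of $v$ then also lies in $S$ and has a neighbour in $R$, so it contributes at least $1$ to the cost.

Now take any run on $H$, and let $T$ be its number of operations. Since $H$ is not regular, $T\ge1$. Lemmas 4 and 5 give $L/(32T)\le2$, so $T\ge L/64$. By Lemma 4 and the preceding paragraph, the run costs at least
$$\sum_{t=1}^{T}\frac{L}{32t}\ \ge\ \frac L{32}\ln(1+T)\ \ge\ \frac L{32}\ln\Bigl(1+\frac L{64}\Bigr).$$
This proves the theorem for $G_{k,1}=H$.

For general $d$, put $D=\{1,\dots,d\}$. Let $G_{k,d}$ have vertex set $V(H)\times D$, with $(u,i)$ adjacent to $(v,j)$ exactly when $uv\in E(H)$. It has the stated numbers of vertices and edges.

Copies of the same vertex have equal neighbourhoods and are never separated, so every cell in a run has the form $X\times D$. The vertex $(v,i)$ has $d\,|N_H(v)\cap X|$ neighbours in $X\times D$. Hence every run on $G_{k,d}$ projects to a run on $H$, and
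$$\operatorname{cost}(R\times D,\,S\times D)=d^2\operatorname{cost}(R,S).$$
Therefore $\operatorname{cost}(G_{k,d})\ge d^2\operatorname{cost}(H)$. ∎

## 4. Proof of the upper bound

### The algorithm

Maintain nonempty colour classes $C_1,\dots,C_q$, initially those of the input. For $r=1,2,\dots$, as long as $r$ is at most the current value of $q$, perform *round $r$*:

1. Let $R_r$ be a copy of the current class $C_r$.
2. Split each class $C_c$ into its nonempty *parts*
$$P_{c,j}=\{v\in C_c: |N(v)\cap R_r|=j\}.$$
3. For each $c$, the largest part keeps colour $c$, with ties broken by least $j$. All other parts receive the new colours $q+1,q+2,\dots$ in lexicographic order of $(c,j)$. Update $q$.

Since $q\le n$, there are at most $n$ rounds. Output the final colouring, and call its classes $F_1,\dots,F_q$.

### The output is canonical

Consider an isomorphism between two inputs that preserves the colours before round $r$. It maps $R_r$, and hence each $P_{c,j}$, onto its counterpart. Step 3 depends only on $q$, the labels $(c,j)$ and the sizes of the parts. So the isomorphism preserves the colours after round $r$ as well. By induction, both executions stop together and the isomorphism preserves the output colours.

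### The output is the coarsest stable refinement

Call a set $X$ *good* if $|N(v)\cap X|$ is constant as $v$ ranges over any one final class. Every $R_r$ is good, because of step 2 and because classes never merge.

The set $R_r$ was once a class, so it is a union of final classes. A vertex's colour can only increase, and an existing colour never gains vertices. Therefore
$$R_r=F_r\ \cup\ (\text{some classes }F_s\text{ with }s>r).$$
If all $F_s$ with $s>r$ are good, then subtracting neighbour counts shows that $F_r$ is good. By downward induction on $r$, all final classes are good. This says that the output is stable.

Now let $\rho$ be any stable refinement of the input partition. If all current classes are unions of cells of $\rho$, then so is $R_r$. In that case $|N(v)\cap R_r|$ is constant on each cell of $\rho$, and round $r$ splits no such cell. By induction, $\rho$ refines the output.

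### Running time

Compute the in-neighbour lists in time $O(n+m)$. Store each class $C_c$ as a doubly linked list, reached through an array indexed by $c$. The header of a list holds its size, a label $(c,j)$ and a pointer to the list labelled $(c,j+1)$, if there is one. Each vertex points to its own list entry and to the header of its list. Between rounds, $C_c$ has label $(c,0)$ and there are no other lists.

Let $e_r$ be the number of arcs with head in $R_r$, and let $s_r$ be the number of new colours in round $r$.

*Steps 1 and 2.* Copy $C_r$. For each arc $u\to v$ with $v\in R_r$, move $u$ from its current list $(c,j)$ to the list $(c,j+1)$, creating that list if necessary. Record $c$ when the list $(c,1)$ is created, and retain emptied lists for now. This takes time $O(|R_r|+e_r)$ and creates at most $e_r$ lists. Afterwards the nonempty lists are exactly the parts $P_{c,j}$.

*Step 3.* Only recorded colours can have split. For each of them, walk through its headers, discard the empty lists and select the part that keeps the colour. This takes time $O(e_r)$ in total. Merge-sort the $s_r$ other parts by label in time $O(s_r\log n)$. Finally, update the labels, pointers and array entries of the surviving lists visited, in constant time per list.

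Thus round $r$ takes time $O(|R_r|+e_r+s_r\log n)$.

When a vertex changes colour, its part is no larger than the part that keeps the colour, so the size of its class at least halves. Each vertex therefore has at most $1+\log_2n$ colours during the execution, and so belongs to at most $1+\log_2n$ of the sets $R_r$. Consequently
$$\sum_r(|R_r|+e_r)\le(n+m)(1+\log_2n).$$
Since also $\sum_rs_r\le n$, the total time is $O((n+m)\log n)$. This proves Theorem 2. ∎
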